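\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\usepackage[colorlinks,linkcolor=magenta,citecolor=magenta]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\vg}{\bm{g}}
\newcommand{\vh}{\bm{h}}
\newcommand{\vm}{\bm{m}}
\newcommand{\vp}{\bm{p}}
\newcommand{\vq}{\bm{q}}
\newcommand{\vr}{\bm{r}}
\newcommand{\vu}{\bm{u}}
\newcommand{\vv}{\bm{v}}
\newcommand{\vx}{\bm{x}}
\newcommand{\vy}{\bm{y}}
\newcommand{\vz}{\bm{z}}
\newcommand{\tr}{\tilde{\bm{r}}}
\newcommand{\tx}{\tilde{\bm{x}}}
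\newcommand{\hx}{\hat{\bm{x}}}
\newcommand{\one}{\bm{1}}
\newcommand{\zero}{\bm{0}}
\newcommand{\mA}{\mathbf{A}}
\newcommand{\mC}{\mathbf{C}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\Reg}{\mathsf{Reg}}
\newcommand{\Gap}{\mathsf{Gap}}
\newcommand{\RM}{\texttt{RM}}
\newcommand{\RMp}{\texttt{RM}^+}
\newcommand{\PRMp}{\texttt{PRM}^+}
\newcommand{\IR}{\texttt{IR-PRM}}
\newcommand{\IRp}{\texttt{IR-PRM}^+}
\newcommand{\IREGp}{\texttt{IREG-PRM}^+}
\newcommand{\AdOGD}{\texttt{AdOGD}}

\title{Optimal Convergence of Scale-Invariant Regret Matching:\\ A Short Proof via the Perceptron Argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Regret matching is the method of choice for solving large zero-sum games, yet for a long time none of its scale-invariant variants was known to converge at the rate $T^{-1}$. Zhang, Anagnostides, and Sandholm (2025) found one, $\IREGp$. They showed that it has constant regret and $T^{-1/2}$ best-iterate convergence in zero-sum games and, more generally, under a weighted Minty condition. Their proof passes through an RVU bound, a bound on the path length of the strategies, and a separate one-step improvement lemma.

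In this paper, we replace these three stages by one potential function. As in the convergence proof of the perceptron, we track the Euclidean distance from the regret vector to a \emph{large multiple} of an equilibrium. Apart from at most one round per learner, this distance never increases. It follows that the regret vector is bounded and that its steps are square-summable. Each step dominates the instantaneous regret, so the first fact gives constant regret and the second gives iterate convergence.

The proof takes about a page and is self-contained. It covers the weighted Minty condition and counterfactual regret minimization with a full-reach equilibrium. The RVU bound, with its stated constant, follows as a by-product.
\end{abstract}

\section{Introduction}

\emph{Regret matching} ($\RM$), due to \citet{Hart00}, stores one regret per action and randomizes in proportion to the positive ones. Its clipped variant $\RMp$ \citep{Tammelin14} and its predictive variant $\PRMp$ \citep{Farina21} are the usual local learners in \emph{counterfactual regret minimization} (CFR; \citealp{Zinkevich07}). They have no step size, and rescaling the payoffs does not change their play. Their guarantees, however, are weaker than those of gradient methods. \citet{Farina23} observed that $\PRMp$ can converge as slowly as $T^{-1/2}$, and the stabilized versions for which they proved the rate $T^{-1}$ are not scale invariant.

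\citet{Zhang25} removed this trade-off. Their algorithm, $\IREGp$, obtains a prediction from an extra-gradient step and shifts the predicted regret vector so as to preserve its norm. Their main theorem says that $\IREGp$ has constant regret in self-play, and hence $T^{-1}$ average-iterate convergence, together with $T^{-1/2}$ best-iterate convergence. The proof has three stages. The first establishes an RVU bound (``regret bounded by variation in utilities''; \citealp{Syrgkanis15}) by comparing the stored regret vector with two auxiliary sequences. The second combines the players' RVU bounds to control the second-order path length of the strategies. The third uses a one-step improvement lemma to turn a small movement into a small gap at the pre-iterate, and then transfers that gap to the strategy actually played.

Our aim is a direct proof, which follows the regret vector from one round to the next.

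\subsection{Our results}

We prove the theorem for any number of learners and any Lipschitz operator with the weighted Minty property (Theorem~\ref{th:main}), and for CFR in zero-sum games with a full-reach equilibrium, which include all matrix games (Corollary~\ref{cor:games}). These are the guarantees for $\IREGp$ in Theorems~5.5 and~5.7 and Corollary~6.3 of \citet{Zhang25}. The proof rests on two observations about the stored regret vector $\tr^{(t)}$.

The first is that a round of the algorithm is a round of plain $\RMp$ in which all actions receive a common \emph{bonus} $s^{(t)}\ge0$. That is, if $\vh^{(t)}$ is the vector of instantaneous regrets, then
\[
    \tr^{(t+1)}=[\tr^{(t)}+\vh^{(t)}+s^{(t)}\one]_+,
    \qquad\text{and so}\qquad
    \vh^{(t)}\le\tr^{(t+1)}-\tr^{(t)}.
\]
Summed over time, this inequality bounds the regret by the length of $\tr$. Read in a single round, it bounds the gap of the played strategy by the length of the step. Thus both halves of the theorem are statements about the path of $\tr$, and no one-step improvement lemma is needed.

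The second is that this path does not move away from $\vz$, a suitably large multiple of the weighted equilibrium. The prediction error can increase $\norm{\tr-\vz}^2$, but by an amount that does not depend on $\vz$. The bonus decreases it by an amount proportional to the size of $\vz$. For a distant enough $\vz$ the bonus prevails, whatever the Lipschitz constant. This explains why neither a step size nor the Minty weights have to be known: both are absorbed by a point that appears only in the analysis.

The argument uses no cumulative regret bound. It needs no separate analysis of learners whose regret vector stays at zero, and it allows any initial strategies. The RVU bound of \citet[Theorem~3.2]{Zhang25} follows from the same one-round estimates in a few lines (Theorem~\ref{th:rvu}). Their paper also has companion results for other learners, including adaptive gradient descent. For completeness we prove these in Appendix~\ref{sec:other}, but we claim no new idea there.

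\subsection{Further related work}

The closest work is that of \citet{Li26}, who give the shortest argument we know for the boundedness of the regret vectors of $\IREGp$ in matrix games. They start from the cumulative inequality behind the RVU bound and solve a quadratic inequality for the norms, treating separately the case of a player who never moves. The best-iterate rate is not part of that argument. \citet{Sullins26} prove constant regret and square-summable gaps when the prediction is the previous utility, starting from the RVU bound and using a residual lemma for the gaps. \citet{Nguyen26} analyze alternating updates. In these two settings the update schedule differs from ours.

Our ingredients have the following sources. The bonus, its lower bound in terms of the movement, and the monotonicity of the norm all appear in \citet{Zhang25}; Lemma~\ref{lem:round} is a shorter derivation of them. The upper bound in its second item is the classical estimate of \citet{Blackwell56} and \citet{Hart00}, and a normalized form of the lower bound is Lemma~1 of \citet{Sullins26}. For plain $\RMp$, \citet{Anagnostides25} bound the gap by the growth of the regret vector. The inner product of the regret vector with an equilibrium, which is the cross term of our potential, is used by \citet{Nguyen26} and \citet{Li26} to show that the iterates have a single limit.

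Decreasing distance to a solution is the basis of the analysis of the extra-gradient method by \citet{Korpelevich76}. It was carried over to the space of regret vectors by \citet{Cai25}, for variants of $\RMp$ with a small enough step size. Measuring the distance to a large multiple of a solution is a textbook proof of the perceptron convergence theorem \citep[Chapter~5]{Duda73}. Our contribution is to see that the bonus can play the role of the perceptron's margin, and that the resulting potential yields both convergence rates at once.

\section{Background}

We write $\norm{\cdot}$ for the Euclidean norm, $\Delta(n)$ for the probability simplex, and $[\cdot]_+$ for the positive part. Inequalities between vectors are coordinatewise. As in \citet{Zhang25}, $O_T(\cdot)$ hides factors that depend on the problem and the initialization, but not on $T$.

Let $\cX=\Delta(n_1)\times\dots\times\Delta(n_N)$, and let $F=(F_1,\dots,F_N)$ be an operator on $\cX$ with Lipschitz constant $L>0$. In round $t$, learner $i$ plays $\vx_i^{(t)}\in\Delta(n_i)$ and observes the utility $\vu_i^{(t)}=F_i(\vx^{(t)})$. The \emph{regret} of learner $i$ and the \emph{gap} of a profile are
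\[
    \Reg_i^{(T)}=\max_{\vy\in\Delta(n_i)}\sum_{t=1}^T\ip{\vu_i^{(t)},\vy-\vx_i^{(t)}},
    \qquad
    \Gap(\vx)=\max_{\vx'\in\cX}\ip{F(\vx),\vx'-\vx}.
\]
So $\vx$ is an $\epsilon$-approximate solution of the variational inequality exactly when $\Gap(\vx)\le\epsilon$.

\begin{assumption}[Weighted Minty property]\label{as:minty}
For some $\vx^*\in\cX$ and $w_1,\dots,w_N>0$, every $\vx\in\cX$ satisfies $\sum_i w_i\ip{F_i(\vx),\vx_i^*-\vx_i}\ge0$.
\end{assumption}

\paragraph{The algorithm.}
An $\IRp$ learner with $n$ actions stores a vector $\tr\in\R^n_{\ge0}$. Any initial value is allowed, and $\tr^{(1)}=\zero$ gives the scale-invariant version. We describe one round, omitting the time index. If $\tr\ne\zero$, we call the learner \emph{awake}. It announces the pre-iterate $\tx=\tr/\norm{\tr}_1$, receives a prediction $\vm$, and computes
\begin{equation}\label{eq:predict}
    \vr=\tr+\vm-\gamma\one,\qquad \vp=[\vr]_+,\qquad \vx=\vp/\norm{\vp}_1,
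\end{equation}
where $\gamma$ is the unique number for which $\norm{\vp}=\norm{\tr}$. If $\tr=\zero$, the learner is \emph{asleep}. It then sets $\vm=\zero$ and $\gamma=0$, so that $\vr=\tr$ and $\vp=\zero$, and it takes $\vx=\tx$ to be its initial strategy. In both cases it plays $\vx$, observes $\vu$, and stores the next vector $\tr'$, given by
\begin{equation}\label{eq:update}
    \vg=\vu-\vm-\ip{\vu-\vm,\vx}\one,\qquad \tr'=[\vr+\vg]_+.
\end{equation}
$\IREGp$ runs one such learner per simplex and gives each awake learner the prediction $\vm_i^{(t)}=F_i(\tx^{(t)})$. The unclipped variant $\IR$ stores $\tr'=\vr+\vg$. It uses $[\tr]_+$ in place of $\tr$ in the test for being awake, in the pre-iterate, and in the norm constraint.\footnote{This is Algorithm~2 of \citet{Zhang25}, read as in their analysis: the pre-iterate normalizes the current stored vector, and the preserved norm is that of the positive part.}

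We need one fact from linear algebra. For $\vx\in\Delta(n)$, let $\mC_{\vx}=\mathbf{I}-\one\vx^\top$, so that $\vg=\mC_{\vx}(\vu-\vm)$.

\begin{fact}\label{fact:center}
The matrix $\mC_{\vx}$, and hence its transpose, has spectral norm at most $\sqrt n$.
\end{fact}
\begin{proof}
By convexity we may take $\vx$ to be a vertex, say the $a$th one. Then
$\norm{\mC_{\vx}\vv}^2=\sum_b(v_b-v_a)^2\le\sum_{b<c}(v_b-v_c)^2=n\norm{\vv}^2-\ip{\one,\vv}^2$.
\end{proof}

\section{One round of regret matching with a bonus}

In this section, we consider a single learner with arbitrary predictions and utilities. We denote the instantaneous regrets, the bonus, and the growth of the squared norm by
\[
    \vh=\vu-\ip{\vu,\vx}\one,\qquad
    s=\ip{\vm,\vx}-\gamma,\qquad
    \delta=\norm{\tr'}^2-\norm{\tr}^2.
\]
The next lemma contains everything we use about the update. It says that the step dominates the regret, that the norm grows only through prediction errors, and that movement earns a bonus.

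\begin{lemma}\label{lem:round}
In every round of $\IRp$,
\begin{enumerate}
    \item[\textup{(a)}] $\vh+s\one\le\tr'-\tr$;
    \item[\textup{(b)}] $\norm{\tr'-\vp}^2\le\delta\le\norm{\vg}^2$;
    \item[\textup{(c)}] $\norm{\vp-\tr}^2=2\norm{\vp}_1s$ and $s\ge\frac{1}{2n}\norm{\tr}\,\norm{\vx-\tx}^2$.
\end{enumerate}
In particular, $\delta\ge0$ and $s\ge0$.
\end{lemma}
\begin{proof}
(a) By \eqref{eq:predict} and \eqref{eq:update}, $\tr'\ge\vr+\vg=\tr+\vh+s\one$.

(b) We have $\ip{\vg,\vp}=0$, since $\vp$ is a multiple of $\vx$, and $\ip{\vr,\vp}=\norm{\vp}^2=\norm{\tr}^2$. From $\zero\le\tr'\le[\vp+\vg]_+$ we get $\norm{\tr'}^2\le\norm{\vp+\vg}^2=\norm{\tr}^2+\norm{\vg}^2$. From $\tr'\ge\vr+\vg$ we get $\ip{\tr',\vp}\ge\norm{\vp}^2$, and so $\norm{\tr'-\vp}^2\le\norm{\tr'}^2-\norm{\vp}^2=\delta$.

(c) If the learner is asleep, all terms are zero. Otherwise $s=\ip{\vr-\tr,\vx}$, and since $\norm{\vp}=\norm{\tr}$,
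\[
    \norm{\vp}_1s=\ip{\vr-\tr,\vp}=\norm{\vp}^2-\ip{\tr,\vp}=\tfrac12\norm{\vp-\tr}^2.
\]
The map $\mC_{\tx}^\top$ sends $\tr$ to $\zero$ and $\vp$ to $\norm{\vp}_1(\vx-\tx)$. Thus Fact~\ref{fact:center} gives $\norm{\vp}_1^2\norm{\vx-\tx}^2\le n\norm{\vp-\tr}^2=2n\norm{\vp}_1s$. Divide by $2n\norm{\vp}_1$ and use $\norm{\vp}_1\ge\norm{\vp}=\norm{\tr}$.
\end{proof}

\subsection{The RVU bound as a by-product}

Our convergence proof does not use the following bound, but it comes at almost no cost.\footnote{The last step of the original proof compares the $\ell_1$ and $\ell_2$ norms in the wrong direction, and correcting only that step gives $n^{3/2}$ in place of $n$. Keeping $\norm{\vp}_1$ until the end, as in Lemma~\ref{lem:round}(c), gives the stated constant.}

\begin{theorem}[RVU bound; \citealp{Zhang25}]\label{th:rvu}
For all predictions and utilities, $\IRp$ and $\IR$ satisfy
\[
    \Reg^{(T)}\le\sqrt{\norm{\tr^{(1)}}^2+\sum_{t=1}^T\norm{\vg^{(t)}}^2}-\frac1{2n}\sum_{t=1}^T\norm{[\tr^{(t)}]_+}\,\norm{\vx^{(t)}-\tx^{(t)}}^2.
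\]
\end{theorem}
\begin{proof}
Summing (a) and using $\tr^{(1)}\ge\zero$ gives $\Reg^{(T)}\le\norm{[\tr^{(T+1)}]_+}-\sum_{t\le T}s^{(t)}$. Bound the first term by (b) and the second by (c).

For $\IR$, item (a) is an equality. Replace $\tr$ and $\tr'$ by their positive parts in $\delta$, (b), and (c). The proof of (b) is unchanged. In (c), the identity becomes $\norm{\vp-[\tr]_+}^2\le2\norm{\vp}_1s$, because $\ip{\tr,\vp}\le\ip{[\tr]_+,\vp}$. This is the direction needed for the bound on $s$, so the same summation applies.
\end{proof}

\section{Constant regret and best-iterate convergence from one potential}

We now return to $N$ learners and write $\tr^{(t)}=(\tr_1^{(t)},\dots,\tr_N^{(t)})$ for their joint regret vector.

\begin{theorem}[Constant regret and best-iterate convergence]\label{th:main}
Under Assumption~\ref{as:minty}, $\IREGp$ satisfies, from any initialization,
\[
    \sup_T\Reg_i^{(T)}<\infty\ \text{ for every } i,
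    \qquad\text{and}\qquad
    \sum_{t=1}^\infty\Gap(\vx^{(t)})^2<\infty.
\]
In particular, $\min_{t\le T}\Gap(\vx^{(t)})=O_T(T^{-1/2})$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:round}(b), each $\norm{\tr_i^{(t)}}$ is nondecreasing in $t$. So there is a $\rho>0$ below all nonzero values of these norms, and a round $t_0$ from which the set of awake learners no longer changes. Scale the weights so that all $w_i\ge1$, and put
\[
    n=\max_in_i,\qquad \lambda=2n^2L^2/\rho,\qquad \vz=\lambda\,(w_1\vx_1^*,\dots,w_N\vx_N^*).
\]
Fix a round $t\ge t_0$. Sleeping learners have $\delta_i=0$ and $\vx_i=\tx_i$. Hence (b), Fact~\ref{fact:center}, and (c) give
\[
    \sum_i\delta_i\le\sum_{i\text{ awake}}\norm{\vg_i}^2\le n\norm{F(\vx)-F(\tx)}^2\le nL^2\norm{\vx-\tx}^2\le\lambda\sum_is_i.
\]
By (a) and Assumption~\ref{as:minty},
\[
    \ip{\tr'-\tr,\vz}\ge\lambda\sum_iw_i\bigl(\ip{F_i(\vx),\vx_i^*-\vx_i}+s_i\bigr)\ge\lambda\sum_is_i.
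\]
Expanding the square, we obtain
\begin{equation}\label{eq:descent}
    \norm{\tr'-\vz}^2-\norm{\tr-\vz}^2=\sum_i\delta_i-2\ip{\tr'-\tr,\vz}\le-\lambda\sum_is_i.
\end{equation}
Therefore $M=\sup_t\norm{\tr^{(t)}}$ is finite, and the bonuses are summable over time. So are the $\delta_i$, which telescope. By (b) and (c),
\[
    \norm{\tr_i'-\tr_i}^2\le2\norm{\tr_i'-\vp_i}^2+2\norm{\vp_i-\tr_i}^2\le2\delta_i+4\sqrt n\,Ms_i,
\]
so the steps of the regret vector are square-summable.

Finally, (a) gives $\vh_i^{(t)}\le\tr_i^{(t+1)}-\tr_i^{(t)}$. Summing over $t$ yields $\Reg_i^{(T)}\le M$. In a single round it yields
$\Gap(\vx^{(t)})=\sum_i\max_a\vh_i^{(t)}[a]\le\sqrt N\,\norm{\tr^{(t+1)}-\tr^{(t)}}$.
\end{proof}

\begin{remark}
The same proof gives constant regret for $\IR$ with extra-gradient predictions. Use Lemma~\ref{lem:round} as modified in the proof of Theorem~\ref{th:rvu}, and replace $\norm{\tr-\vz}^2$ by $\norm{[\tr]_+}^2-2\ip{\tr,\vz}+\norm{\vz}^2$. Then \eqref{eq:descent} still holds. The new potential is at least $\norm{[\tr]_+-\vz}^2$, so $[\tr^{(t)}]_+$ is bounded, and (a) bounds the regret. As in \citet{Zhang25}, no iterate guarantee is claimed for this variant.
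\end{remark}

\section{Convergence of CFR in zero-sum games}\label{sec:cfr}

It remains to translate Theorem~\ref{th:main} into a statement about equilibria. The reduction is that of \citet{Zhang25}, and we include its proof.

Consider a two-player zero-sum extensive-form game with perfect recall. Let $j$ range over the decision points of both players. We write $\sigma_j$ for the parent sequence of $j$, and $C_{ja}$ for the set of decision points whose parent sequence is $ja$. A behavioral profile $\vx=(\vx_j)_j$ has a sequence form $\vq=(\vq_1,\vq_2)$, which equals $1$ on the two empty sequences and satisfies $\vq[ja]=\vq[\sigma_j]\,\vx_j[a]$. The first player's payoff is $\vq_1^\top\mA\vq_2$. With $G(\vq)=(\mA\vq_2,-\mA^\top\vq_1)$, we have $\ip{G(\vq),\vq}=0$, and the duality gap of $\vq$ is $\max_{\vq'}\ip{G(\vq),\vq'}$.

CFR places a learner at each $j$ and feeds it the counterfactual utility
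\begin{equation}\label{eq:cf}
    F_j(\vx)[a]=G(\vq)[ja]+\sum_{k\in C_{ja}}\ip{F_k(\vx),\vx_k}.
\end{equation}
This operator is polynomial in $\vx$, hence Lipschitz on $\cX$. A profile $\vq$ is \emph{full-reach} if $\vq[\sigma_j]>0$ for all $j$. In a matrix game each player has one decision point, so every profile is full-reach.

\begin{proposition}[\citealp{Zinkevich07,Farina19}]\label{prop:cfr}
If $\vx$ and $\vx'$ have sequence forms $\vq$ and $\vq'$, then
\[
    \ip{G(\vq),\vq'-\vq}=\sum_j\vq'[\sigma_j]\,\ip{F_j(\vx),\vx_j'-\vx_j}.
\]
\end{proposition}
\begin{proof}
Multiply \eqref{eq:cf} by $\vq'[ja]$, sum over all $ja$, and subtract $\sum_j\vq'[\sigma_j]\ip{F_j(\vx),\vx_j}$. This shows that the right-hand side of the claim equals
\[
    \sum_{ja}\vq'[ja]\,G(\vq)[ja]-\sum_{k:\,\sigma_k\text{ empty}}\ip{F_k(\vx),\vx_k}.
\]
It vanishes at $\vx'=\vx$, so the second sum is $\sum_{ja}\vq[ja]\,G(\vq)[ja]$.
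\end{proof}

\begin{corollary}\label{cor:games}
Suppose that the game has a full-reach Nash equilibrium, and run CFR with $\IREGp$. Then all counterfactual regrets are bounded above by a constant. The average $\frac1T\sum_{t\le T}\vq^{(t)}$ has duality gap $O_T(T^{-1})$, and some $\vq^{(t)}$ with $t\le T$ has duality gap $O_T(T^{-1/2})$.
\end{corollary}
\begin{proof}
Let $\vq^*$ be the equilibrium. For every $\vq$, we have $\ip{G(\vq),\vq^*-\vq}=(\vq_1^*)^\top\mA\vq_2-\vq_1^\top\mA\vq_2^*\ge0$. By Proposition~\ref{prop:cfr}, Assumption~\ref{as:minty} holds with $w_j=\vq^*[\sigma_j]$, so Theorem~\ref{th:main} applies. Since $0\le\vq'[\sigma_j]\le1$, the same proposition bounds the duality gap of $\vq^{(t)}$ by $\Gap(\vx^{(t)})$. As $G$ is linear, it also bounds the duality gap of the average by $\frac1T\sum_j[\Reg_j^{(T)}]_+$.
\end{proof}

\section{Conclusion and future research}

The convergence of $\IREGp$ comes down to inequality \eqref{eq:descent}. The norm-preserving shift gives every action a bonus, and a distant reference point magnifies that bonus until it outweighs the prediction error. The proof leaves two questions open.
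\begin{enumerate}
    \item Our constants, like those of the original proof, depend on the first nonzero norms of the regret vectors, here through $\rho$. Is this dependence necessary?
    \item Without a full-reach equilibrium, some blocks of $\vz$ vanish and the corresponding bonuses drop out of the argument. Is there another reference point that handles all zero-sum extensive-form games?
\end{enumerate}

\appendix

\section{Other regret minimizers}\label{sec:other}

\citet{Zhang25} also state their guarantees for learners that are \emph{assumed} to satisfy an RVU bound, and for adaptive optimistic gradient descent ($\AdOGD$). Nothing above depends on these statements. The proofs below condense theirs, which for $\AdOGD$ build on \citet{Rakhlin13}.

Let the strategy sets $\cX_i$ be convex and compact with diameter at most $D$, let $\norm{F}\le B$, and suppose that Assumption~\ref{as:minty} holds with all $w_i\ge1$. Learner $i$ uses $\vm_i^{(t)}=\zero$ as long as all its earlier utilities were zero, and $\vm_i^{(t)}=F_i(\hx^{(t)})$ afterwards. Here $\hx^{(t)}$ is $\tx^{(t)}$ in the extra-gradient setup and $\vx^{(t-1)}$ in the optimistic setup, with $\vx^{(0)}=\tx^{(1)}$. Put $E_i^{(T)}=\sum_{t\le T}\norm{\vu_i^{(t)}-\vm_i^{(t)}}^2$.

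\begin{proposition}\label{prop:blackbox}
Suppose that there are constants $K,\beta>0$ and numbers $d_i^{(t)}\ge\norm{\vx_i^{(t)}-\hx_i^{(t)}}$ such that, for all $i$ and $T$,
\[
    \Reg_i^{(T)}\le K\sqrt{1+E_i^{(T)}}-\beta\sum_{t\le T}(d_i^{(t)})^2.
\]
Then the regrets are bounded above. If also $\max_{\vy\in\cX_i}\ip{\vm_i^{(t)},\vy-\vx_i^{(t)}}\le K\sqrt{1+E_i^{(\infty)}}\,d_i^{(t)}$ for all $i$ and $t$, then $\sum_t\Gap(\vx^{(t)})^2<\infty$.
\end{proposition}
\begin{proof}
Let $P=\sum_i\sum_{t\le T}(d_i^{(t)})^2$. In every round except the first with $\vu_i\ne\zero$, we have $\norm{\vu_i-\vm_i}\le L\norm{\vx-\hx}$. Hence $E_i^{(T)}\le B^2+L^2P$. Since $\sum_iw_i\Reg_i^{(T)}\ge0$, we get $\beta P\le K(\sum_iw_i)\sqrt{1+B^2+L^2P}$. So $P$ is bounded uniformly in $T$, and with it the $E_i^{(T)}$ and the regrets. For the second claim, learner $i$ contributes at most $K\sqrt{1+E_i^{(\infty)}}\,d_i^{(t)}+D\norm{\vu_i^{(t)}-\vm_i^{(t)}}$ to $\Gap(\vx^{(t)})$, and both terms are square-summable.
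\end{proof}

With $d_i^{(t)}=\norm{\vx_i^{(t)}-\hx_i^{(t)}}$, the two hypotheses follow from the RVU and one-step improvement assumptions of \citet{Zhang25}, after enlarging $K$.

\paragraph{Adaptive optimistic gradient descent.}
Fix a learner and drop its index. It does not move until it has observed a nonzero utility, say in round $\tau$. If this never happens, both hypotheses are trivial. For $t>\tau$, it uses the step size $\eta^{(t)}=\eta/\sqrt{E^{(t-1)}}$ and the Euclidean projections $\vx=\Pi(\tx+\eta^{(t)}\vm)$ and $\tx'=\Pi(\tx+\eta^{(t)}\vu)$. Add the optimality conditions of the two projections and use $\norm{\tx'-\vx}\le\eta^{(t)}\norm{\vu-\vm}$. This gives, for every strategy $\vy$,
\[
    \ip{\vu,\vy-\vx}\le\eta^{(t)}\norm{\vu-\vm}^2+\frac{\norm{\vy-\tx}^2-\norm{\vy-\tx'}^2}{2\eta^{(t)}}-\frac{\norm{\vx-\tx}^2+\norm{\vx-\tx'}^2}{2\eta^{(t)}}.
\]
The first term is $O_T(\sqrt{E^{(t)}}-\sqrt{E^{(t-1)}})$, because $E^{(t)}/E^{(t-1)}\le1+4B^2/E^{(\tau)}$. The second sums to at most $D^2/(2\eta^{(T)})$, because $\eta^{(t)}$ is nonincreasing. In the third, $1/\eta^{(t)}\ge\sqrt{E^{(\tau)}}/\eta$. The earlier rounds contribute only a constant, so the first hypothesis holds in both setups with $d^{(t)}=\norm{\vx^{(t)}-\tx^{(t)}}+\norm{\tx^{(t)}-\vx^{(t-1)}}$. The second holds because the optimality condition for $\vx$ gives $\ip{\vm,\vy-\vx}\le D\norm{\vx-\tx}/\eta^{(t)}$.

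The proof of Corollary~\ref{cor:games} uses only the conclusions of Theorem~\ref{th:main}. It therefore applies to $\AdOGD$ and to all learners covered by Proposition~\ref{prop:blackbox}.

\end{document}
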